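# Tau neutrino deep inelastic scattering: the violation of the Albright–Jarlskog relations to all orders

Claude

*Autonomous unpublished manuscript*

## Abstract

The structure functions $F_4$ and $F_5$ of tau neutrino charged current scattering are known through next-to-next-to-leading order (NNLO) with exact dependence on the charm mass $m$. We determine the leading, ${\cal O}(m^2/Q^2)$, violation of the Albright–Jarlskog relations beyond that order. It factorizes to all orders in $\alpha_s$. Besides the usual parton distributions, $F_2-2xF_5$ involves a twist-three quark–gluon distribution, which is generated by gluons and contributes already to the leading logarithms $\alpha_s^k\ln^k(Q^2/m^2)$. We resum these logarithms for any number of colours and give the three-loop term in closed form. In the channels without twist three, all three-loop logarithms are fixed. As $Q\to\infty$ in four-flavour QCD, the integral of $(F_2-2xF_5)^{\nu+\bar\nu}$ approaches $\frac{120}{133}\bar m^2(Q)/Q^2$ for every target, and this limit is entirely of twist three.

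## I. Introduction

Tau appearance in atmospheric and long-baseline experiments, and the tau neutrino programmes of SHiP and the LHC, depend on the cross section for $\nu_\tau N\to\tau X$. Because the tau is heavy, this cross section contains two structure functions, $F_4$ and $F_5$, that are negligible for lighter leptons. In the parton model they obey the Albright–Jarlskog relations $F_4=0$ and $2xF_5=F_2$ [1]. In massless QCD, current conservation gives the exact versions

$$4xF_4=F_2-2xF_1,\qquad 2xF_5=F_2 . \tag{1}$$

The quantity that needs a separate calculation is the violation of Eq. (1) by the charm mass.

Gottschalk [2] and Kretzer and Reno [3] obtained this violation at next-to-leading order (NLO). NNLO charm production was later computed numerically [4] and, for $F_{1,2,3}$, analytically [5]. Klann, Moch, Mukherjee and Rana [6] have now given all five structure functions at NNLO. Three-loop charm corrections exist for $Q^2\gg m^2$ [7], but they drop the terms of order $m^2/Q^2$ at which the violation begins. The NLO calculation of $F_{4,5}$ in the ACOT scheme [8] resums the logarithms that can be absorbed in a charm distribution.

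We show that a charm distribution does not absorb all the leading logarithms. With $L=\ln(Q^2/m^2)$ and the running mass $\bar m$, the sum of all terms $\alpha_s^kL^k$ for neutrino scattering is

$$\frac{F_2}{2x}-F_5=\frac{\bar m^2(Q)}{Q^2}\Big[s(x,Q)-\bar c(x,Q)+X(x,Q)\Big]. \tag{2}$$

Here $X$ is proportional to the quark–gluon part of the chiral-odd charm distribution $e(x)$. It has no suppression by a hadronic scale, and we calculate it from the ordinary parton distributions.

The connection between $F_{4,5}$, chiral symmetry breaking and light-cone operators goes back to Lee and Mandula and to Jaffe and Llewellyn Smith [9]. The distribution $e(x)$ was introduced in Ref. [10], and its one-loop evolution is known [11–13]. We use that evolution, adding a mixing with $\bar m$ times the gluon operator which is absent from Ref. [11]. To our knowledge, the resummation, the three-loop terms and the asymptotic sum rule are new.

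Section II derives the factorization formula and the evolution equation. Section III gives their solution, the three-loop terms and the sum rule, and states the limits of the calculation. We conclude in Section IV. Appendix A checks the result against the exact NLO formulae, and Appendix B evaluates the colour-suppressed terms.

## II. Formulary: $\nu_\tau$ DIS at order $m^2/Q^2$

We keep two generations and take the light quarks massless. The up-quark current is then conserved, and only $J^\mu=\bar c\gamma^\mu(1-\gamma_5)s$ violates Eq. (1). The field $s$ is Cabibbo rotated. For a nucleon of momentum $P$ and mass $M$, the symmetric part of the hadronic tensor in the normalization of Ref. [3] is

$$W^{\mu\nu}=-g^{\mu\nu}F_1+\frac{P^\mu P^\nu}{P\cdot q}F_2+\frac{2q^\mu q^\nu}{Q^2}F_4+\frac{P^\mu q^\nu+q^\mu P^\nu}{P\cdot q}F_5 .$$

We measure the violation by

$$\Delta_5=\frac{F_2}{2x}-F_5,\qquad \Delta_4=2F_4+F_1+\frac{F_2}{2x}-2F_5 , \tag{3}$$

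so that

$$q_\mu W^{\mu\nu}=\Delta_5\,(q+2xP)^\nu-\Delta_4\,q^\nu . \tag{4}$$

Let ${\cal S}=\bar c(1-\gamma_5)s$. The divergence $\partial_\mu J^{\mu\dagger}=-i\bar m{\cal S}^\dagger$ gives

$$q_\mu W^{\mu\nu}=\frac{\bar m}{4\pi}\int d^4y\,e^{iq\cdot y}\langle{\cal S}^\dagger(y)J^\nu(0)\rangle,\qquad 
Q^2\Delta_4=\frac{\bar m^2}{4\pi}\int d^4y\,e^{iq\cdot y}\langle{\cal S}^\dagger(y){\cal S}(0)\rangle . \tag{5}$$

### A. Factorization

We apply the operator product expansion to Eq. (5) in four-flavour QCD with minimally subtracted operators. In this scheme the Wilson coefficients are power series in $\bar m$, and all logarithms of the mass belong to the matrix elements [14]. The usual dispersion relation gives the moments $\int_0^1dx\,x^{N-1}\Delta_i$ with $N\ge2$. Even $N$ corresponds to $\nu+\bar\nu$ and odd $N$ to $\nu-\bar\nu$. We treat even $N$ first and write $s^+=s+\bar s$ and $c^+=c+\bar c$.

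Three facts select the operators.

1. Only symmetric, traceless, parity-even operators have spin-averaged forward matrix elements.
2. Count each explicit $\bar m$ as one unit of twist. By dimensional analysis, an operator of twist $T$ contributes as $\bar m^2Q^{-T}$ to $\Delta_4$ and as $\bar mQ^{1-T}$ to $\Delta_5$.
3. Perturbation theory respects light-quark chirality and the symmetry $c_R\to-c_R$, $\bar m\to-\bar m$. Under the latter, $J$ is even and ${\cal S}$ is odd.

The product ${\cal S}^\dagger{\cal S}$ is even and starts with the usual twist-two operators. The product ${\cal S}^\dagger J$ is odd, and none of these operators is odd, so it starts at twist three.

Let $n^2=0$, $n\cdot P=1$, $\pi^\mu=i\partial^\mu+gA^\mu$ and $\pi_+=n\cdot\pi$. The odd operators of twist three are $\bar m$ times a twist-two operator, $\bar c\,\pi_+^Nc$, and [10,11]

$$O_j=\bar c\;\pi_+^{N-2-j}\,{\not n}\,[{\not\pi},\pi_+]\,\pi_+^{\,j}\,c,\qquad j=0,\dots,N-2 .$$

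The commutator is a gluon field strength. We label combinations of the $O_j$ by homogeneous polynomials $w(u,v)$ of degree $N-2$, where $u$ and $v$ are the momentum fractions absorbed by $c$ and $\bar c$. Their matrix elements define a linear functional,

$$X\big[u^j(-v)^{N-2-j}\big]=-\frac{\langle O_j\rangle}{4\bar m}. \tag{6}$$

For even $N$, charge conjugation restricts $w$ to be symmetric.

The identity $2\pi_+=\{{\not n},{\not\pi}\}$ and the Dirac equation give, in forward matrix elements,

$$2\,\bar c\,\pi_+^Nc=2\bar m\,\bar c\,{\not n}\,\pi_+^{N-1}c+\sum_jO_j .$$

With $\langle\bar c\,\pi_+^Nc\rangle=2M\int_{-1}^1dx\,x^Ne(x)$, this becomes

$$M\int_{-1}^1dx\,x^Ne(x)=\bar m\,(c^+_N-X_N),\qquad X_N\equiv X[w_N],\qquad w_N=\frac{u^{N-1}+v^{N-1}}{u+v}. \tag{7}$$

The operator $\bar c\,\pi_+^Nc$ is therefore redundant. With $a=\alpha_s/4\pi$, we obtain to all orders

$$\Delta_{4,N}=\frac{\bar m^2(Q)}{Q^2}\sum_iC_{4,i}\,f_{i,N}(Q),\qquad
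\Delta_{5,N}=\frac{\bar m^2(Q)}{Q^2}\Big\{\sum_iC_{5,i}\,f_{i,N}(Q)+X[\omega_N](Q)\Big\}. \tag{8}$$

The $f_i$ are four-flavour parton distributions. The coefficients $C_{4,i}$ and $C_{5,i}$ and the polynomial $\omega_N$ are mass-independent series in $a(Q)$. Corrections to Eq. (8) are suppressed by a further power of $1/Q^2$.

### B. Leading order coefficients

At tree level the scalar correlator gives $\Delta_4=(\bar m^2/Q^2)(s+\bar c)$ for neutrinos. To find $\Delta_5$, contract Eq. (4) with $P_\nu$, which gives $(\Delta_5-\Delta_4)P\cdot q$ when $M^2/Q^2$ is neglected. There are two tree diagrams in a background gluon field.

In the first, a charm propagator joins two strange fields. The mass term of the propagator supplies the third unit of twist. The result is proportional to $s(x)P^\nu$ and drops out of the contraction.

In the second, a strange propagator joins two charm fields. The vertex ${\not P}$ annihilates the good light-cone component of the adjacent charm field, and the bad component supplies the third unit of twist. The propagator must then be taken at leading power, where it is proportional to ${\not n}$ and to a Wilson line. No separate three-parton term appears in this projection.

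Of the Dirac structures in ${\not P}{\not n}$, the tensor one has no unpolarized matrix element by time reversal invariance. The scalar part of the antiquark correlator is $-M\bar e(x)/2$, with $\bar e(x)=e(-x)$. Hence

$$(\Delta_5-\Delta_4)P\cdot q=\frac{\bar m}{4P\cdot q}\,{\rm Tr}\Big[-\frac{M\bar e}{2}\,{\not P}(1-\gamma_5)(x{\not P}+{\not q})(1+\gamma_5)\Big]=-\bar mM\bar e(x).$$

Adding antineutrinos and using Eq. (7), we find $\omega_N=2w_N+{\cal O}(a)$ and

$$\Delta_{4,N}=\frac{\bar m^2(Q)}{Q^2}\,(s^+_N+c^+_N),\qquad
\Delta_{5,N}=\frac{\bar m^2(Q)}{Q^2}\,(s^+_N-c^+_N+2X_N). \tag{9}$$

### C. Evolution

The $O_j$ mix among themselves as $d\,O[w]/d\ln\mu^2=-a\,O[Hw]$. The known one-loop kernel [11–13] is

$$H=N_cH_0-\frac{H_1}{N_c}-3C_F .$$

Put $t=u+v$ and $\bar\alpha=1-\alpha$. On symmetric polynomials, $H_0w=hw+(u\leftrightarrow v)$ and $H_1w=(h'+h'')w+(u\leftrightarrow v)$, where

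$$\begin{aligned}
hw&=\int_0^1d\alpha\Big\{\frac{2w(u,v)-w(\bar\alpha u,v)}{\alpha}-\bar\alpha^2\Big(\frac1\alpha-\frac tu\Big)w(u-\alpha t,v)-\frac vu\,\bar\alpha^2w(-\alpha v,v)\Big\},\\
h'w&=\frac1u\int_0^1d\alpha\,\bar\alpha^2\big[t\,w(-\alpha t,v)-v\,w(-\alpha v,v)\big],\\
h''w&=\int_0^1\frac{d\alpha}{\alpha}\big[w(u,v)-\bar\alpha\,w(\bar\alpha u,v+\alpha u)\big].
\end{aligned} \tag{10}$$

These are the standard two-parton kernels in momentum space. For $N_c=3$ they give $H=55/9$ at $N=2$. At $N=4$,

$$H(u^2+v^2)=\tfrac{511}{45}(u^2+v^2)+\tfrac{21}{5}uv,\qquad H(uv)=\tfrac53(u^2+v^2)+\tfrac{122}{9}uv . \tag{11}$$

In the basis $(u^2+v^2,-2uv)$ this reproduces Eq. (4.6) of Ref. [11].

The $O_j$ also mix with $\bar m$ times the twist-two operators. We compute this from on-shell matrix elements in the gauge $n\cdot A=0$. The vertex of $O[w]$ is then $g\,t\,w(u,v)\,{\not n}\gamma_\perp^\alpha T^a$.

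For a gluon of momentum $p$, with $n\cdot p=1$ and transverse polarization $\varepsilon$, one diagram is a charm loop with $t=1$:

$$ig^2T_F\int\frac{d^4\ell}{(2\pi)^4}\,
\frac{{\rm Tr}\big[{\not n}{\not\varepsilon}^*({\not\ell}+m){\not\varepsilon}({\not\ell}-{\not p}+m)\big]\;w(\ell_+,1-\ell_+)}{(\ell^2-m^2)\,[(\ell-p)^2-m^2]} .$$

The trace equals $4m$. After minimal subtraction the diagram is

$$-4mT_F\,a\,\ln\frac{\mu^2}{m^2}\int_0^1du\,w(u,1-u).$$

The crossed diagram equals this one times $(-1)^N$.

For a charm quark with spinor $U$, the operator absorbs a quark of momentum $\ell$, with $\ell_+=z$, and a gluon of momentum $p-\ell$. Thus $v=-1$ and $t=z-1$. The numerator is

$$\bar U{\not n}\gamma_\perp^\alpha({\not\ell}+m)\gamma_{\perp\alpha}U=4m(1-z),$$

and the $n$-dependent part of the gluon propagator is odd in $\ell_\perp$ and drops out. The coefficient of $a\ln\mu^2$ is $4mC_F\int_0^1dz\,(1-z)^2w(z,-1)$. The mirror diagram doubles it. This reproduces the quark mixing in Eq. (3.18) of Ref. [11].

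We collect the two mixings in the averages

$$\langle w\rangle_g=\int_0^1du\,w(u,1-u),\qquad \langle w\rangle_c=2C_F\int_0^1dz\,(1-z)^2\,w(1,-z).$$

Define the evolution variable

$$\tau=\frac1{\beta_0}\ln\frac{\alpha_s(m)}{\alpha_s(\mu)},\qquad \beta_0=\frac{25}{3}\ \ \text{for}\ N_c=3 .$$

Then $\bar m=m\,e^{-3C_F\tau}$. Including the factor $1/\bar m$ in Eq. (6) and setting $T_F=1/2$, we obtain

$$\frac{dX[w]}{d\tau}=-X[{\cal H}w]+g_N\langle w\rangle_g-c^+_N\langle w\rangle_c, \tag{12}$$

where $g_N$ is the moment of the gluon distribution and

$${\cal H}=H-3C_F=2C_F(H_0-3)+\frac{K}{N_c},\qquad K=H_0-H_1 .$$

At $\mu=m$ the operators are matched onto three-flavour QCD, up to corrections of order $\Lambda^2/m^2$. The matching contains no large logarithm, and for $X$ and $c^+$ it starts at ${\cal O}(a)$. The corrections to Eq. (9) also carry a power of $a$ without a logarithm. Equations (9) and (12), with $X=c^+=0$ at $\tau=0$, therefore generate all terms $a^kL^k$.

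For odd $N$ the two gluon diagrams cancel and $c-\bar c$ vanishes, so no three-parton term arises at this accuracy. Combining even and odd moments gives Eq. (2), with $X_N=\int_0^1dx\,x^{N-1}X(x)$.

## III. Structure Functions and Cross Sections

### A. Structure Functions

Equation (12) has the solution

$$X_N(\tau)=\int_0^\tau d\tau'\Big[g_N(\tau')\big\langle e^{-(\tau-\tau'){\cal H}}w_N\big\rangle_g-c^+_N(\tau')\big\langle e^{-(\tau-\tau'){\cal H}}w_N\big\rangle_c\Big]. \tag{13}$$

This resums the leading logarithms for any $N_c$. For each moment, ${\cal H}$ is the $\frac N2\times\frac N2$ matrix defined by Eq. (10).

We use the harmonic sums $S_k=\sum_{i=1}^Ni^{-k}$ and $S_{-2}=\sum_{i=1}^N(-1)^ii^{-2}$, and write $N_1=N+1$, $N_2=N+2$. The polynomial $w_N$ is an eigenfunction of $H_0$ [11,12]:

$$H_0w_N=E_Nw_N,\qquad E_N=2S_1+1-\frac1{N_1}.$$

At leading colour, ${\cal H}$ in Eq. (13) can thus be replaced by the number $\gamma_N=2C_F(E_N-3)$. Up to terms of relative order $1/N_c^2$, $X$ then obeys a closed equation in $x$,

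$$\begin{aligned}
\frac{dX(x)}{d\tau}=\int_x^1\frac{d\xi}{\xi}\Big\{&2C_F\Big[\frac{2\xi}{(1-\xi)_+}+\xi+2\delta(1-\xi)\Big]X\Big(\frac x\xi\Big)+2g\Big(\frac x\xi\Big)\\
&+C_F\big[2(1-\xi)-\delta(1-\xi)\big]c^+\Big(\frac x\xi\Big)\Big\}.
\end{aligned} \tag{14}$$

We now expand Eq. (13) through three loops with full colour dependence. Define $G_k=\langle{\cal H}^kw_N\rangle_g$ and $R_k=\langle{\cal H}^kw_N\rangle_c$. Appendix B gives, for every even $N$,

$$\begin{aligned}
G_0&=\frac2N,\qquad G_1=\gamma_NG_0+\frac{2S_1}{N_cN_1},\qquad R_0=C_F\frac{(N-1)N_2}{NN_1},\\
R_1&=\gamma_NR_0+\frac{2C_F}{N_c}\Big[1-\frac{S_1}{N_1}-\frac{2}{N_1N_2}\Big],\\
G_2&=\gamma_NG_1+\frac{2C_F}{N_cN_1}\Big[5S_1^2+S_2-2S_1\Big(2+\frac1N-\frac1{N_1}+\frac2{N_2}\Big)-2-\frac2{N_2}\Big]\\
&\quad+\frac1{N_c^2}\Big[\frac{3S_1^2-S_2+2S_1}{N_1}-\frac{14S_1}{N_1^2}-2S_2-4S_{-2}\Big].
\end{aligned} \tag{15}$$

Table I lists the first two moments. The same numbers follow directly from $H=55/9$ and from the matrix (11).

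| $N$ | $G_0$ | $G_1$ | $G_2$ | $R_0$ | $R_1$ |
|---|---|---|---|---|---|
| 2 | 1 | 19/9 | 361/81 | 8/9 | 152/81 |
| 4 | 1/2 | 29/10 | 35233/2025 | 6/5 | 4558/675 |

TABLE I. The coefficients of Eq. (15) for $N_c=3$.

Let $g$ and $\Sigma$ be the moments of the gluon and light-quark singlet distributions at $\mu=m$. A dot denotes $d/d\tau$ at $\tau=0$. With four-flavour splitting functions normalized by $df/d\tau=Pf$,

$$\begin{gathered}
\dot g=P_{gg}g+P_{gq}\Sigma,\qquad \dot c=2P_{qg}g,\qquad \dot\Sigma=P_{qq}\Sigma+6P_{qg}g,\\
\ddot g=P_{gg}\dot g+P_{gq}(\dot\Sigma+\dot c),\qquad \ddot c=P_{qq}\dot c+2P_{qg}\dot g .
\end{gathered}$$

The first three derivatives of Eq. (13) are

$$\begin{aligned}
X^{(1)}&=G_0g,\\
X^{(2)}&=G_0\dot g-G_1g-R_0\dot c,\\
X^{(3)}&=G_0\ddot g-G_1\dot g+G_2g-R_0\ddot c+R_1\dot c .
\end{aligned}$$

Insert $\tau=\beta_0^{-1}\ln(1+\beta_0aL)$, with $a=a(m)$, and put $b=6C_F$. Then

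$$\begin{aligned}
\frac{\bar m^2(Q)}{m^2}X_N={}&aL\,X^{(1)}+\frac{(aL)^2}{2}\Big[X^{(2)}-(2b+\beta_0)X^{(1)}\Big]\\
&+\frac{(aL)^3}{6}\Big[X^{(3)}-3(b+\beta_0)X^{(2)}+(3b^2+6b\beta_0+2\beta_0^2)X^{(1)}\Big]+\dots
\end{aligned} \tag{16}$$

The first term agrees with the exact NLO result, as shown in Appendix A. The last term, together with the ordinary evolution of $\bar m^2(s^+-c^+)$, is the leading three-loop logarithm of $\Delta_5$.

Two channels contain no three-parton term at any order. One is $\Delta_4$. The other is the non-singlet part of $\Delta_5$, which distinguishes $s$ from the other light flavours, since the $O_j$ are light-flavour singlets. In these channels Eq. (8) resums every power of $L$.

To make this explicit, choose $m=\bar m(m)$ and write

$$\frac{d(\bar m^2f)}{d\ln\mu^2}=\sum_ka^{k+1}\Gamma_k\,\bar m^2f,\qquad \frac{da}{d\ln\mu^2}=-\sum_k\beta_ka^{k+2}.$$

Expand the row vector of Wilson coefficients as $C=\sum_ka^kC_k$, and the threshold matching matrix as $1+a^2A_2+\dots$ [15]. Expanding Eq. (8) about $\mu=m$, the logarithmic terms at order $a^3$ are $m^2/Q^2$ times

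$$\begin{aligned}
&\frac{L^3}{6}\,C_0\Gamma_0(\Gamma_0-\beta_0)(\Gamma_0-2\beta_0)\\
&+\frac{L^2}{2}\Big\{C_0\Gamma_0(\Gamma_1-\beta_1)+\big[C_0\Gamma_1+C_1(\Gamma_0-\beta_0)\big](\Gamma_0-2\beta_0)\Big\}\\
&+L\Big\{C_0\Gamma_2+C_1(\Gamma_1-\beta_1)+C_2(\Gamma_0-2\beta_0)+C_0\Gamma_0A_2\Big\},
\end{aligned} \tag{17}$$

acting on the three-flavour distributions at $\mu=m$.

The $\Gamma_k$ are known from the splitting functions [16] and the mass anomalous dimension. Appendix A gives $C_1$. The non-logarithmic two-loop term of order $m^2/Q^2$ in Ref. [6] equals $C_2+C_0A_2$, which fixes $C_2$ for light partons. The charm entries needed for $\Delta_4$ follow because the massless scalar correlator is symmetric under $s\leftrightarrow\bar c$ and $\bar s\leftrightarrow c$. Equation (17) therefore determines all three-loop logarithms in these two channels.

### B. Sum Rule and Cross Sections

At $N=2$ there is a single three-parton operator. For $N_c=3$, the momentum sum rule and Eq. (12) give the closed system

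$$\frac{dg_2}{d\tau}=\frac{32}9-\frac{56}9g_2,\qquad 
\frac{dc_2^+}{d\tau}=\frac23g_2-\frac{32}9c^+_2,\qquad
\frac{dX_2}{d\tau}=g_2-\frac89c^+_2-\frac{19}9X_2 .$$

Let $r=\alpha_s(Q)/\alpha_s(m)$, and let $g_0$ be the gluon momentum fraction at $\mu=m$. The solution is

$$X_2=\frac{30}{133}\big(1-r^{19/75}\big)+\frac{11}{37}\Big(g_0-\frac47\Big)\big(r^{19/75}-r^{56/75}\big)+\frac2{13}(1-g_0)\big(r^{19/75}-r^{32/75}\big). \tag{18}$$

The twist-two term $s_2^+-c_2^+$ in Eq. (9) is a non-singlet and falls as $r^{32/75}$. Hence

$$\lim_{Q\to\infty}\frac{Q^2}{\bar m^2(Q)}\int_0^1dx\,\big(F_2-2xF_5\big)^{\nu+\bar\nu}=4\cdot\frac{30}{133}=\frac{120}{133}. \tag{19}$$

This value comes from the attractive fixed point $(g_2,c_2^+,X_2)=(4/7,\,3/28,\,30/133)$. It is therefore independent of the target and of the initial conditions, including any intrinsic charm. Higher orders in the coefficients and anomalous dimensions vanish with $\alpha_s(Q)$ and leave it unchanged. The result is the analogue for $F_5$ of the asymptotic momentum fractions of Ref. [17]. Without $X$, the limit would be zero.

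The approach to Eq. (19) is slow, but $X$ matters much earlier. For illustration, $g_0=0.4$ and $r=1/2$ give $2X_2\simeq0.065$. The twist-two term at that scale is $0.74\,s_2^+(m)$, which is smaller whenever $s^+_2(m)<0.087$.

In the cross section formula of Ref. [3], the violation of Eq. (1) adds

$$\delta\frac{d^2\sigma}{dx\,dy}=\frac{G_F^2m_\tau^2}{\pi(1+Q^2/M_W^2)^2}\Big[\Delta_5+\frac{m_\tau^2+Q^2}{8E_\nu Mx}\,(\Delta_4-2\Delta_5)\Big]. \tag{20}$$

The resummation can be matched to the exact NNLO result by adding to it the terms of order $a^3$ and higher in Eq. (9).

### C. Uncertainties

Our results are the first term of an expansion in $m^2/Q^2$ at fixed $N$. They do not apply at $Q\sim m$ or near the charm production threshold, where Ref. [6] remains the best prediction. Where they do apply, their effect on the cross section is suppressed by both $m_\tau^2/(ME_\nu)$ and $m^2/Q^2$. We have not evaluated Eq. (20) with fitted parton distributions.

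For the singlet part of $\Delta_5$, the explicit result is leading logarithmic. The next logarithms require the two-loop version of Eq. (12) and the one-loop term in $\omega_N$, which we have not calculated. The non-logarithmic three-loop terms are not determined in any channel.

We have checked the one-loop logarithms against Ref. [3] and the evolution kernel against Ref. [11]. We have not expanded the two-loop expressions of Ref. [6]. That expansion would test the $a^2L^2$ term of Eq. (16) and supply the explicit form of $C_2$ in Eq. (17).

Our result does not conflict with the ACOT scheme, which is correct order by order. That scheme evolves only twist-two distributions, so the series (16) stays in its coefficient functions and is truncated with them.

## IV. Conclusions

The leading charm mass violation of the Albright–Jarlskog relations factorizes to all orders. The scalar combination $\Delta_4$ is of twist two. The difference $F_2-2xF_5$ also contains a chiral-odd quark–gluon distribution, which gluons generate at the same order as the charm distribution.

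Equation (13) resums the leading logarithms with full colour dependence, and Eqs. (15)–(17) give three-loop terms beyond the known NNLO result. At large $Q$ the quark–gluon term dominates the integrated violation and fixes it to the value in Eq. (19).

## Appendix A: The one-loop limit

We expand the exact NLO coefficient functions $H_i^{q,g}$ of Ref. [3], at $\mu=Q$ and in units of $\alpha_s/2\pi$. Their mass parameter is $\lambda=Q^2/(Q^2+m^2)$, with the pole mass. Put $\epsilon=1-\lambda$. The coefficients of our two structure functions are

$$\Delta_5:\ \ \frac{H_2}{\lambda}-H_5,\qquad\qquad \Delta_4:\ \ \frac{H_2}{\lambda}+H_1-2H_5+2H_4 .$$

In the gluon channel, define $p(\xi)=[\xi^2+(1-\xi)^2]/2$ and $\ell_\xi=\ln[(1-\xi)/\xi]$. Table II of Ref. [3] gives, up to higher orders in $\epsilon$,

$$\begin{aligned}
H_2^g&=p\,(L+2\ell_\xi)+8\xi(1-\xi)-1,\\
H_2^g-H_5^g&=\epsilon\big[2\xi(1-\xi)(L+\ell_\xi)+1-8\xi(1-\xi)\big],\\
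H_2^g+H_1^g-2H_5^g+2H_4^g&=\epsilon\big[1-6\xi(1-\xi)\big].
\end{aligned}$$

The coefficients of $m^2/Q^2$ are therefore

$$\Delta_5:\ \ (1-p)L+\ell_\xi,\qquad\qquad \Delta_4:\ \ p\,L+2p\,\ell_\xi+2\xi(1-\xi). \tag{A1}$$

At this order $\bar c$ has the kernel $pL$, and by Eq. (16) $X$ has the constant kernel $L$. The logarithms in Eq. (A1) are exactly those of $-\bar c+X$ and $+\bar c$, as Eq. (9) requires. Since $1-p$ is not proportional to $p$, no constant multiple of $\bar c$ can replace $X$.

In the quark channel we use Table I of Ref. [3] and the distributions

$$\frac{\epsilon\xi}{1-\lambda\xi}\to\epsilon\Big[\frac{\xi}{(1-\xi)_+}+L\,\delta(1-\xi)\Big],\qquad
\Big(\frac{\epsilon\xi}{1-\lambda\xi}\Big)^2\to\epsilon\,\delta(1-\xi).$$

They give

$$\begin{aligned}
H_2^q-H_5^q&=\epsilon C_F\Big[(2-3L)\delta(1-\xi)-\frac{2-\xi^2}{(1-\xi)_+}\Big],\\
H_2^q+H_1^q-2H_5^q+2H_4^q&=\epsilon C_F\big[(2-3L)\delta(1-\xi)-2-3\xi\big].
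\end{aligned}$$

Converting the pole mass with $m^2=\bar m^2(Q)[1+(\alpha_s/2\pi)C_F(4+3L)]$ removes both logarithms, as Eq. (8) requires. In terms of the massless quark coefficient function $C^{(1)}_{F,2}$ of $F_2$, the one-loop Wilson coefficients are

$$\begin{aligned}
C^{(1)}_{4,s}=C^{(1)}_{4,\bar c}&=C^{(1)}_{F,2}+C_F\big[6\delta(1-\xi)-2-3\xi\big],\\
C^{(1)}_{5,s}&=C^{(1)}_{F,2}+C_F\Big[6\delta(1-\xi)-\frac{2-\xi^2}{(1-\xi)_+}\Big].
\end{aligned}$$

The gluon coefficients are the non-logarithmic terms of Eq. (A1). In Eq. (17), $C_1$ is twice these functions because the expansion there is in $\alpha_s/4\pi$.

## Appendix B: The colour-suppressed terms

Throughout, $N$ is even. Let $\kappa=Kw_N$. Then ${\cal H}w_N=\gamma_Nw_N+\kappa/N_c$, so that

$$\begin{aligned}
G_1&=\gamma_NG_0+\frac{\langle\kappa\rangle_g}{N_c},\qquad R_1=\gamma_NR_0+\frac{\langle\kappa\rangle_c}{N_c},\\
G_2&=\gamma_NG_1+\frac{2C_F}{N_c}\big\langle(H_0-3)\kappa\big\rangle_g+\frac{\langle K\kappa\rangle_g}{N_c^2}.
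\end{aligned} \tag{B1}$$

We write $S(k)=\sum_{i\le k}1/i$, and $B$ for the Euler beta function.

**The polynomial $\kappa$.** Define

$$D=\int_0^td\eta\,\frac{u^{N-1}-\eta^{N-1}}{u-\eta}.$$

After symmetrization in $u$ and $v$, the $h''$ and $h'$ parts of $t\,H_1w_N$ are, respectively,

$$\big[S(N)+S(N-1)\big]u^{N-1}-D+\frac{t^N-u^N}{Nv},$$

$$\frac vtD+u^{N-1}-\frac{t^{N-1}}N-\frac{t\,(t^{N-1}-u^{N-1})}{NN_1v}.$$

The second follows from $(t-\eta)^2=v^2+(u-\eta)(v+t-\eta)$. Subtracting their sum from $E_Nu^{N-1}$ leaves $uD/t+t^{N-1}/N-(t^N-u^N)/(N_1v)$. Therefore

$$\kappa=\sum_{j=0}^{N-1}d_j\,(u^j+v^j)\,t^{\,i-2},\qquad i\equiv N-j,\qquad d_j=\frac1i-\frac1{N_1}=\frac{j+1}{N_1\,i}. \tag{B2}$$

**Summation formulae.** We need

$$\sum_{i=1}^n\frac{S(i)}i=\frac{S(n)^2+S_2(n)}2,\qquad \sum_{i=1}^n\frac{S(n-i)}i=S(n)^2-S_2(n).$$

We also need the sums $\sum_{k=1}^n(-1)^{k-1}B(k,n+1-k)\,\phi(k)$ for $\phi=1$, $S(k-1)$ and $1/k$. These are

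$$U_n=\frac{1-(-1)^n}{n+1},\qquad V_n=-\frac{U_n+(-1)^nS(n)}{n+1},\qquad Y_n=-2S_{-2}(n)-S_2(n).$$

The first telescopes by $B(k,l)=B(k+1,l)+B(k,l+1)$. The second follows by interchanging the two sums and using $B(k+1,l)/k=B(k,l)/(k+l)$. The same two identities give $Y_{n+1}-Y_n=[2(-1)^n-1]/(n+1)^2$, which proves the third.

**Averages of $\kappa$.** Equation (B2) now gives

$$\langle\kappa\rangle_g=2\sum_j\frac{d_j}{j+1}=\frac{2S_1}{N_1},$$

$$\frac{\langle\kappa\rangle_c}{2C_F}=\sum_jd_j\Big[\frac1{i+1}+(-1)^jB(j+1,i+1)\Big]=1-\frac{S_1}{N_1}-\frac2{N_1N_2}.$$

**The average of $H_0\kappa$.** We have $\langle H_0\kappa\rangle_g=2\sum_jd_j(I_j^u+I_j^v)$, where $I_j^u=\langle h\,u^jt^{i-2}\rangle_g$ and $I_j^v=\langle h\,v^jt^{i-2}\rangle_g$. Set $t=1$ in Eq. (10). The pole at $u=0$ cancels when $[(u-\alpha)^{j+1}-(-\alpha)^{j+1}]/u$ is written as a geometric sum. The integrals are then elementary:

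$$\begin{aligned}
I_j^u={}&\frac{S(N-1)+S(N+1)}{j+1}-\frac1{(j+1)^2}-\sum_{k=1}^j\frac{(-1)^kB(k,N_2-k)}{j+1-k}\\
&+(-1)^j\big[S(N-1)-S(j+1)\big]B(j+1,i+1),\\
I_j^v={}&\frac{S(N-1)-S(j+1)+S(i)}{j+1}+\frac{S(N-1)-S(j)}{i+1}.
\end{aligned}$$

In the double sum we use

$$\sum_{j\ge k}\frac{d_j}{j+1-k}=S(N-k)\Big[\frac2{N_1-k}-\frac1{N_1}\Big].$$

The two beta function terms contribute $2S_1/N_1-V_{N+1}$ and $V_{N+1}-N\,S(N-1)/(N_1N_2)$ to $N_1\sum_jd_jI^u_j$. For $I_j^v$ we use

$$\sum_{i=1}^N\frac{S(N-1)-S(N-i)}{i(i+1)}=\frac{S_1-1}{N_1}.$$

The results are

$$\begin{aligned}
N_1\sum_jd_jI_j^u&=2S_1^2-S_1\Big(\frac1N-\frac2{N_1}+\frac2{N_2}\Big)+\frac1{N_1N_2},\\
N_1\sum_jd_jI_j^v&=\frac{S_1^2+S_2}2+S_1\Big(1-\frac1{N_1}\Big)-1-\frac1{N_1}.
\end{aligned} \tag{B3}$$

**The average of $H_1\kappa$.** For symmetric $w$, Eq. (10) gives $\langle h''w\rangle_g=-\int_0^1du\,w(u,1-u)\ln u$. Hence

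$$N_1\langle h''\kappa\rangle_g=S_1^2-S_2+\frac{4S_1}{N_1}. \tag{B4}$$

The term $j=N-1$ of $\kappa$ is $Nw_N/N_1$. We know $\langle H_1w_N\rangle_g=2E_N/N-\langle\kappa\rangle_g$ and $\langle h''w_N\rangle_g=S_1/N+1/N^2$. This term therefore contributes

$$N\langle h'w_N\rangle_g=\frac{S_1}{N_1}+1-\frac1N-\frac1{N_1} \tag{B5}$$

to $N_1\langle h'\kappa\rangle_g$.

For $i\ge2$, let $J_j^u=\langle h'u^jt^{i-2}\rangle_g$ and $J_j^v=\langle h'v^jt^{i-2}\rangle_g$. In the first, expand $[(\bar\alpha-u)^{i-2}-\bar\alpha^{i-2}]/u$ as a geometric sum. In the second, integrate over $\alpha$ first. This gives

$$\begin{aligned}
J_j^u&=(-1)^jB(j+1,i+1)\big[S(N-1)-S(i-2)\big]+\sum_{k=2}^{i-1}\frac{(-1)^kB(k+1,N_1-k)}{i-k},\\
J_j^v&=\frac{2}{(i-1)i(i+1)}\Big[\frac iN-\frac1{N_1}+(-1)^iB(j+1,i+1)\Big].
\end{aligned}$$

For $J^u_j$ we use

$$\sum_{i=k+1}^N\frac{d_{N-i}}{i-k}=d_{N-k}\,S(N-k)+\frac{S(k)-S_1}k .$$

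The terms with $S(N-k)$ cancel those with $S(i-2)$, leaving

$$N_1\sum_{j\le N-2}d_jJ_j^u=\frac{2S(N-1)}{N_1N_2}+\frac{S_1}{N_1}+\frac{1-S_1}N-Y_N . \tag{B6}$$

For $J^v_j$ we take partial fractions in $i$. The rational terms contribute $2S_2-3+3/(2N_1)+1/N_1^2$. The beta function term contributes $1-NY_N+1/N-5/(2N_1)-1/N_1^2$. Thus

$$N_1\sum_{j\le N-2}d_jJ_j^v=2S_2-2+\frac1N-\frac1{N_1}-NY_N . \tag{B7}$$

The average $\langle H_0\kappa\rangle_g$ is $2/N_1$ times the sum of Eqs. (B3). The average $\langle H_1\kappa\rangle_g$ is $2/N_1$ times the sum of Eqs. (B4)–(B7). We obtain

$$\begin{aligned}
\langle H_0\kappa\rangle_g&=\frac1{N_1}\Big[5S_1^2+S_2+2S_1\Big(1-\frac1N+\frac1{N_1}-\frac2{N_2}\Big)-2-\frac2{N_2}\Big],\\
\langle K\kappa\rangle_g&=\frac{3S_1^2-S_2+2S_1}{N_1}-\frac{14S_1}{N_1^2}+2Y_N .
\end{aligned}$$

Substitution in Eq. (B1) gives Eq. (15).
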